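# Extension and embedding sets for Hajłasz spaces: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarado, Yang and Yuan proved that the measure density condition characterizes extension and embedding sets for Hajłasz–Triebel–Lizorkin and Hajłasz–Besov spaces on spaces of homogeneous type. We give a short proof for the full range of parameters. The extension is an explicit formula that makes sense in any metric space. Its gradient at a point is controlled by the *infimum* of the given gradient over nearby points, so the norm estimate reduces to a covering argument. The embeddings follow from one pointwise inequality, and all the converse implications from one test-function argument.

## 1. Results

### Setting

Let $\rho$ be a quasi-metric on $X$. That is, $\rho(x,y)=0$ exactly when $x=y$, $\rho(x,y)\approx\rho(y,x)$, and $\rho(x,y)\le C_\rho\max\{\rho(x,z),\rho(z,y)\}$, where $C_\rho$ denotes the least such constant. Let $\mu$ be a Borel regular measure for which the balls $B(x,r)=\{y:\rho(x,y)<r\}$ are measurable, have finite positive measure, and satisfy
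$$\mu(B(x,R))\lesssim (R/r)^Q\mu(B(x,r))\qquad(0<r\le R).\tag{1}$$
A nonempty measurable set $\Omega\subset X$ satisfies the *measure density condition* if
$$\mu(B(x,r))\lesssim\mu(B(x,r)\cap\Omega)\qquad(x\in\Omega,\ 0<r\le1).\tag{D}$$
Constants may depend on $X$, $\Omega$ and the exponents, but never on functions, points or radii.

Let $0<s,p<\infty$ and $0<q\le\infty$. Following [KYZ], a *fractional gradient* of a measurable function $u:\Omega\to\mathbb R$ is a sequence $(g_k)_{k\in\mathbb Z}$ of nonnegative measurable functions such that, for $x,y$ outside a null set,
$$|u(x)-u(y)|\le\rho(x,y)^s\big(g_k(x)+g_k(y)\big)\quad\text{whenever }2^{-k-1}\le\rho(x,y)<2^{-k}.$$
We treat two scales together: $F=M^s_{p,q}$ with $Y=L^p(\ell^q)$, and $F=N^s_{p,q}$ with $Y=\ell^q(L^p)$. Their quasi-norms are
$$\|u\|_{\dot F}=\inf\|(g_k)\|_Y,\qquad \|u\|_F=\|u\|_{\dot F}+\|u\|_p .$$
Norms are taken over $\Omega$ unless indicated otherwise.

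For $S\subset X$ let $\operatorname{ind}S=\sup(\log_2C_\varrho)^{-1}$, the supremum being over quasi-metrics $\varrho\approx\rho$ on $S$. Write $s\preceq_q\operatorname{ind}S$ if either $s<\operatorname{ind}S$, or $s=\operatorname{ind}S$, $q=\infty$ and the supremum is attained.

### The embeddings

Call $\sigma$ *allowed* if $0<\sigma<s$. The value $\sigma=s$ is also allowed if $F=M^s_{p,q}$, or if $F=N^s_{p,q}$ with $q\le p$. When $\sigma p<Q$, put $p^*=Qp/(Q-\sigma p)$. Write $u_E$ for the mean of $u$ over $E$.

The *local embeddings* are the following inequalities, required for all $u\in\dot F(\Omega)$ and all balls $B$ centred in $\Omega$ of radius $R\le1$. We write $\Theta_B=R^s\mu(B)^{-1/p}\|u\|_{\dot F}$.

- **(L1)** For $\sigma p<Q$: $\ \|u\|_{L^{p^*}(B\cap\Omega)}\lesssim\mu(B)^{-\sigma/Q}(R^s\|u\|_{\dot F}+\|u\|_p)$.
- **(L2)** For $\sigma p<Q$: $\ \inf_{\gamma\in\mathbb R}\|u-\gamma\|_{L^{p^*}(B\cap\Omega)}\lesssim\mu(B)^{-\sigma/Q}R^s\|u\|_{\dot F}$.
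- **(L3)** For $\sigma p=Q$ and some $c,\beta>0$: $\ \int_{B\cap\Omega}\exp\big((c|u-u_{B\cap\Omega}|/\Theta_B)^\beta\big)\,d\mu\lesssim\mu(B)$ if $\Theta_B>0$.
- **(L4)** For $\sigma p>Q$: a representative of $u$ satisfies $|u(x)-u(y)|\lesssim(\rho(x,y)/R)^{s-Q/p}\,\Theta_B$ on $B\cap\Omega$.

The *global embeddings* are considered when $\sigma=s$ is allowed and $\mu$ is Ahlfors regular, meaning $\mu(B(x,r))\approx r^Q$ for finite $r\le\operatorname{diam}X$. They are required for all nonzero $u\in F(\Omega)$.

- **(G1)** For $sp<Q$: $\ \|u\|_{p^*}\lesssim\|u\|_F$.
- **(G2)** For $sp<Q$: $\ \inf_\gamma\|u-\gamma\|_{p^*}\lesssim\|u\|_F$.
- **(G3)** For $sp=Q$: (L3) holds with $\|u\|_F$ in place of $\Theta_B$, for all finite $R\le\operatorname{diam}X$.
- **(G4)** For $sp>Q$: a representative of $u$ satisfies $|u(x)-u(y)|\lesssim\rho(x,y)^{s-Q/p}\|u\|_F$ on $\Omega$.

### The theorems

**Theorem 1 (extension).** *Assume* (D). *Let $F=M^s_{p,q}$ with $s\preceq_q\operatorname{ind}X$, or $F=N^s_{p,q}$ with $s<\operatorname{ind}X$.*

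(i) *Every $u\in F(\Omega)$ has an extension $\tilde u$ with $\|\tilde u\|_{F(X)}\lesssim\|u\|_{F(\Omega)}$. In particular, $F(\Omega)=F(X)|_\Omega$.*

(ii) *If $p>Q/(Q+s)$, the map $u\mapsto\tilde u$ can be taken linear.*

**Theorem 2 (embedding).** *Condition* (D) *implies each of* (L1)–(L4) *and* (G1)–(G4) *throughout its stated range, with $\beta=1$.*

The set $\Omega$ is *locally uniformly perfect* if there is $\lambda\in(0,1)$ such that $\Omega$ meets $B(x,r)\setminus B(x,\lambda r)$ whenever $x\in\Omega$, $r\le1$ and $\Omega\not\subset B(x,r)$. As in [AYY, §4.1], we include the standing assumptions that $\Omega$ has at least two points and that $\mu(B\cap\Omega)>0$ for every ball $B$ centred in $\Omega$.

**Theorem 3 (converse).** *Let $\Omega$ be locally uniformly perfect and let $s\preceq_q\operatorname{ind}\Omega$. Suppose that the conclusion of Theorem 1*(i), *or any one of the eight embeddings, holds for a single choice of parameters. Then* (D) *holds.*

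Restricting quasi-metrics to $\Omega$ shows that $s\preceq_q\operatorname{ind}X$ implies $s\preceq_q\operatorname{ind}\Omega$. So these theorems contain both main results of [AYY], Theorems 1.1 and 1.2, including the "for some, or for all" assertions. They also contain the detailed versions, Theorems 4.6 and 4.10.

### Earlier work and what is new

Extension from sets satisfying (D) was proved for $M^{1,p}=M^1_{p,\infty}$ by Shvartsman [S] and by Hajłasz, Koskela and Tuominen [HKT]. Zhou [Z] treated Euclidean fractional Sobolev spaces. Heikkinen, Ihnatsyeva and Tuominen [HIT] treated both scales on metric spaces for $s<1$. The converses in [HKT, HIT] assume a geodesic Ahlfors regular space. The general result is due to Alvarado, Yang and Yuan [AYY], building on [AGH, AYY2]. Recent work on $M^{1,p}$ includes [AM] and [R]. I have seen only excerpts of [R], and claim no priority over it for that special case.

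The proof in [AYY] is the only one I know in this generality. Its extension part uses a Whitney decomposition, a partition of unity, medians, Sobolev–Poincaré inequalities, a four-case chaining argument and the Fefferman–Stein inequality. The embeddings and the lemmas for the converse are imported from [AYY2].

The contribution here is the proof.

- Theorem 1(i) uses none of those tools, and no maximal function. The main new step is Lemma 2.
- The embeddings are proved from scratch, through Lemma 5.
- The converses are proved together, without the half-measure radii used in [AYY].

The proof also removes the restriction $q>Q/(Q+s)$ imposed on linear extensions in [AYY]. For metrics and $s<1$, the introduction of [HIT] already states linearity under $p>Q/(Q+s)$ alone.

Several ingredients adapt older ideas. Lemma 2 combines McShane's infimum formula [M] with the averaging over radii in H. Bohr's proof of the Tietze theorem. The smoothing of sequences in Lemma 1 also appears in [HIT, AYY]. Lemma 5 recasts Hajłasz's chaining argument [H] as a pointwise bound in the style of Hedberg [Hed]. The kernel in §5 is of the kind used for Lipschitz extension in [LN]. The end of §6 condenses the iteration of [KMR, AGH].

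## 2. Preliminaries

We quote four classical facts. The last three, found in [Hei, Chapters 1–2], concern a doubling Borel regular measure on a metric space.

1. *Frink's lemma* [F, Sch]. If a symmetric quasi-metric $\varrho$ has $C_\varrho\le2$, there is a metric $d$ with $\varrho/4\le d\le\varrho$.
2. *Covering lemma.* A family of balls of bounded radii has a countable disjoint subfamily whose fivefold dilates cover its union.
3. *Density theorem.* A measurable set has density $0$ at almost every point of its complement.
4. *Maximal theorem* (used only in §5). The operator $\mathcal M_tf(x)=\sup_{B\ni x}\big(\mu(B)^{-1}\int_B|f|^t\,d\mu\big)^{1/t}$ is bounded on $L^p$ for $p>t$.

Suppose $s\preceq_q\operatorname{ind}S$. Then there are $\varrho\approx\rho$ on $S$ and a finite $\alpha\ge s$ with $C_\varrho^\alpha\le2$, where $\alpha>s$ unless $s=\operatorname{ind}S$. Applying Frink's lemma to $\max\{\varrho(x,y),\varrho(y,x)\}^\alpha$ gives **a metric $d\approx\rho^\alpha$ on $S$**. Since $s<\alpha$ or $q=\infty$, summing geometric series or taking the supremum gives
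$$\big\|\big(2^{ks}\min\{1,2^{-k\alpha}/h\}\big)_{k\in\mathbb Z}\big\|_{\ell^q}\approx h^{-s/\alpha}\qquad(h>0).\tag{2}$$

For any fixed $L\ge1$, conditions (1) and (D) give
$$\mu(B(x,r)\cap\Omega)\gtrsim(r/R)^Q\mu(B(z,R))\quad\text{if }x\in\Omega,\ \ \rho(z,x)\le LR,\ \ r\le LR,\ \ R\le L.\tag{3}$$

Finally, $\|u\|_{\dot F}=0$ forces $u$ to be constant almost everywhere, because fractional gradients of norm at most $2^{-n}$ tend to $0$ almost everywhere as $n\to\infty$. So every $u\in\dot F$ has a fractional gradient of norm at most $2\|u\|_{\dot F}$.

## 3. The extension: proof of Theorem 1(i)

Take $d\approx\rho^\alpha$ on $X$ as above, and replace $(\rho,s,Q)$ by $(d,s/\alpha,Q/\alpha)$. This preserves (1), (D) and the number $Q/(Q+s)$. It also preserves the spaces, up to equivalent quasi-norms. Indeed, the dyadic indices $j$ of $\rho(x,y)$ and $k$ of $d(x,y)$ satisfy $|k-\alpha j|\le C$. Hence $g_k'=C'\max_{|k-\alpha j|\le C}g_j$ converts fractional gradients in one direction, and the reverse conversion is analogous.

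So in this section and in §5, **$\rho=d$ is a metric, and either $s<1$, or $s=1$ and $Y=L^p(\ell^\infty)$.**

### Moduli

A *gauge* is a function $\omega:[0,\infty)\to[0,\infty)$ such that $\omega(0)=\omega(0+)=0$ and
$$\omega(\tau r)\le\max\{1,\tau\}\,\omega(r)\qquad(\tau,r>0).$$
Finite sums and nonempty infima of gauges are gauges.

A *modulus* of $u$ on a set $S$ is a family of gauges $(\omega_x)_{x\in S}$, measurable in $x$, such that
$$|u(x)|\le\omega_x(1),\qquad|u(x)-u(y)|\le\omega_x(d(x,y))+\omega_y(d(x,y))\qquad(x,y\in S).$$
Its size is $[\omega]=\|(G_k)\|_{Y(S)}$, where $G_k(x)=2^{ks}\omega_x(2^{-k})$. Since $(2^sG_k)$ is a fractional gradient and $|u|\le G_0$, we have
$$\|u\|_{F(S)}\lesssim[\omega].\tag{4}$$

**Lemma 1.** *Let $0<\sigma<s$. Every $u\in F(\Omega)$ has a modulus $\omega$ on a set $A\subset\Omega$ of full measure such that $[\omega]\lesssim\|u\|_F$ and $\omega_x(r)/r^\sigma$ is nondecreasing in $r$.*

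*Proof.* Take a fractional gradient with $\|(g_j)\|_Y\lesssim\|u\|_F$. By adding $|u|$ to $g_0$, we may assume $g_0\ge|u|$. Put
$$\omega_x(r)=2\sup_j\,2^{-js}g_j(x)\min\{2^jr,(2^jr)^\sigma\}.$$
Wherever $\omega_x(1)<\infty$, this is a gauge with the required monotonicity. The two modulus inequalities follow, outside a null set, by taking $j=0$ and by taking the $j$ with $2^{-j-1}\le d(x,y)<2^{-j}$.

With $\varepsilon=\min\{1-s,s-\sigma\}$ we have $G_k\le2\sup_i2^{-\varepsilon|i|}g_{k+i}$. This proves the norm bound if $Y=L^p(\ell^\infty)$. Otherwise $\varepsilon>0$. For $m=\min\{1,p,q\}$ the functional $\|\cdot\|_Y^m$ is subadditive and shift invariant, so
$$[\omega]^m\le2^m\sum_i2^{-\varepsilon m|i|}\|(g_j)\|_Y^m\lesssim\|u\|_F^m.$$
In particular, $\omega_x(1)<\infty$ almost everywhere. ∎

Fix such $u$, $A$ and $\omega$. By (D), $A$ is dense in $\Omega$. Put $\delta(x)=d(x,A)=d(x,\Omega)$, and define
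$$A(x)=A\cap B(x,2\delta(x))\ \text{ if }\delta(x)>0,\qquad A(x)=\{x\}\ \text{ if }x\in A.$$

### The extension formula

The next lemma does not involve the measure.

**Lemma 2.** *The function $u|_A$ has an extension $U$ to $A\cup\{\delta>0\}$, continuous on $\{\delta>0\}$, such that for all $a\in A(x)$ and $b\in A(y)$,*
$$|U(x)-u(a)|\le\omega_a(12\delta(x)),\tag{5}$$
$$|U(x)-U(y)|\le100\big(\omega_a(r)+\omega_b(r)\big),\qquad r=d(x,y).\tag{6}$$

*Proof.* For $\delta(x)>0$ and $2\le\tau\le4$ define
$$\varphi_x(\tau)=\inf\Big\{u(z)+\omega_z\Big(\frac{24\,\delta(x)}\tau\Big):z\in A,\ d(x,z)<\tau\delta(x)\Big\},\qquad U(x)=\int_2^3\varphi_x(\tau)\,d\tau .$$
The function $\varphi_x$ is nonincreasing. Each $a\in A(x)$ competes in the infimum. Moreover, every competitor $z$ has $d(a,z)\le6\delta(x)\le24\delta(x)/\tau$, so
$$u(z)+\omega_z(24\delta(x)/\tau)\ge u(a)-\omega_a(6\delta(x)).$$
Therefore
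$$|\varphi_x(\tau)-u(a)|\le\omega_a(12\delta(x))\qquad(2\le\tau\le4).\tag{7}$$
This gives (5), which is trivial for $x\in A$. For (6), by symmetry it suffices to bound $U(x)-U(y)$ from above.

*Suppose $r>\delta(x)/4$.* Then $\delta(x)<4r$, $\delta(y)<5r$ and $d(a,b)\le19r$. By (5),
$$U(x)-U(y)\le\omega_a(48r)+\omega_a(19r)+\omega_b(19r)+\omega_b(60r)\le79\big(\omega_a(r)+\omega_b(r)\big).$$

*Suppose $r=\eta\delta(x)$ with $0<\eta\le1/4$.* Since $|\delta(y)-\delta(x)|\le\eta\delta(x)$, for $2\le\tau\le3$ we have
$$B(y,\tau\delta(y))\subset B\big(x,(\tau+4\eta)\delta(x)\big),\qquad\frac{\delta(x)}{\tau+4\eta}\le\frac{(1-\eta)\delta(x)}\tau\le\frac{\delta(y)}\tau .$$
Hence $\varphi_x(\tau+4\eta)\le\varphi_y(\tau)$. Integrating and using (7), we get
$$U(x)-U(y)\le\int_2^{2+4\eta}\varphi_x-\int_3^{3+4\eta}\varphi_x\le8\eta\,\omega_a(12r/\eta)\le96\,\omega_a(r).$$

Finally, if $\delta(x)>0$, a given $a\in A(x)$ lies in $A(y)$ for all $y$ near $x$. So (6) with $b=a$ gives continuity. ∎

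### The norm estimate

Let $V=A\cup\{0<\delta<1\}$. For measurable $f\ge0$ on $A$ and $x\in V$, put
$$f^*(x)=\inf_{a\in A(x)}f(a),\qquad\omega_x^*(r)=\inf_{a\in A(x)}\omega_a(r).$$
These are measurable in $x$. Indeed, they are upper semicontinuous on $\{0<\delta<1\}$, because $d(x,a)<2\delta(x)$ is an open condition on $x$. By (5), $|U(x)|\le13\,\omega^*_x(1)$ on $V$. Together with (6), this shows that **$100\,\omega^*$ is a modulus of $U$ on $V$.**

If $0<\delta(x)<1$, then $A(x)$ contains $A\cap B(a,\delta(x)/2)$ for some $a\in A$. So (3) gives
$$\mu(A(x))\gtrsim\mu\big(B(x,10\delta(x))\big).\tag{8}$$

**Lemma 3.** *We have $\|f^*\|_{L^p(V)}\lesssim\|f\|_{L^p(A)}$ and $[\omega^*]\lesssim[\omega]$.*

*Proof.* Fix $h>0$. Apply the covering lemma to the balls $B(x,2\delta(x))$ with $x\in V\setminus A$ and $f^*(x)>h$. For the selected centres $x_i$, the sets $A(x_i)$ are disjoint and lie in $\{f>h\}$. By (8),
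$$\mu\{x\in V\setminus A:f^*(x)>h\}\le\sum_i\mu\big(B(x_i,10\delta(x_i))\big)\lesssim\sum_i\mu(A(x_i))\le\mu\{f>h\}.$$
Since $f^*=f$ on $A$, integrating against $ph^{p-1}\,dh$ proves the first claim.

If $Y=\ell^q(L^p)$, apply it to each $G_k$. If $Y=L^p(\ell^q)$, apply it to $f=\|(G_k)\|_{\ell^q}$ and note that $\|(G_k^*(x))\|_{\ell^q}\le f^*(x)$. ∎

**Lemma 4.** *Let $v$ be measurable on $V$, equal to $u$ on $A$, with a modulus $\omega'$. Define $\tilde u=u$ on $\Omega$, $\tilde u=(1-\delta)v$ on $\{0<\delta<1\}$, and $\tilde u=0$ elsewhere. Then $\|\tilde u\|_{F(X)}\lesssim[\omega']$.*

*Proof.* By (3), $A$ has positive lower density at every point of $\overline A$. So $\overline A\setminus A$ is null by the density theorem, as observed in [S]. By (4), it suffices to show that $2\omega'$, extended by zero, is a modulus of $\tilde u$ on $A\cup\{\delta>0\}$.

The bound on $|\tilde u|$ is clear. For the difference bound let $\chi=(1-\delta)_+$ and $r=d(x,y)$. We may assume $\chi(x)\ge\chi(y)$ and $x\in V$. Then
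$$|\tilde u(x)-\tilde u(y)|\le(\chi(x)-\chi(y))|v(x)|+\chi(y)|v(x)-v(y)|.$$
The first term is at most $\min\{1,r\}\,\omega'_x(1)\le\omega'_x(r)$. The second is absent if $y\notin V$, and otherwise is at most $\omega'_x(r)+\omega'_y(r)$. ∎

Taking $v=U$ gives $\|\tilde u\|_{F(X)}\lesssim[\omega^*]\lesssim[\omega]\lesssim\|u\|_F$. This proves Theorem 1(i). ∎

## 4. The embeddings: proof of Theorem 2

In this section $\rho$ is any quasi-metric, $s>0$ is arbitrary, and (D) holds. For $B=B(z,R)$ write $B'=B(z,C_\rho R)$, so that $B(x,R)\subset B'$ for all $x\in B$. Given $\sigma,p>0$, put
$$\Phi(h)=\begin{cases}(1+h)^{1-\sigma p/Q}&\text{if }\sigma p<Q,\\ 1+\log(1+h)&\text{if }\sigma p=Q,\\ 1&\text{if }\sigma p>Q.\end{cases}$$

**Lemma 5.** *Let $B$ be a ball of radius $R\lesssim1$, and let $A\subset\Omega$ have full measure. Suppose a finite measurable $g\ge0$ and a number $\Lambda>0$ satisfy*
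$$|u(x)-u(y)|\le\Big(\frac{\rho(x,y)}R\Big)^{\sigma}\big(g(x)+g(y)\big)\ \text{ on }A\cap B',\qquad\int_{A\cap B'}g^p\,d\mu\le\Lambda^p\mu(B).$$
*Then every measurable $E\subset A\cap B$ with $\mu(E)\gtrsim\mu(B)$ contains a point $b$ such that $g(b)\lesssim\Lambda$ and*
$$|u(x)-u(b)|\lesssim\Lambda\,\Phi(g(x)/\Lambda)\qquad(x\in A\cap B).\tag{9}$$

*Proof.* By homogeneity assume $\Lambda=1$. Choose $b\in E$ where $g^p$ does not exceed its mean over $E$. Then $g(b)\lesssim1$.

Given $x$, let $n\ge0$ be the least integer with $g(x)\le2^{nQ/p}$, and put $x_n=x$. For $0\le k<n$, the set $A\cap B(x,2^{-k}R)\subset B'$ has measure $\gtrsim2^{-kQ}\mu(B)$ by (3). So it contains a point $x_k$ with $g(x_k)\lesssim2^{kQ/p}$. Summing along the chain $b,x_0,\dots,x_n$ gives
$$|u(x)-u(b)|\lesssim1+\sum_{0\le k<n}2^{k(Q/p-\sigma)}\lesssim\Phi(g(x)),$$
since $2^{kQ/p}<g(x)$ for $0\le k<n$. ∎

We have $\int_{A\cap B}(1+g/\Lambda)^p\,d\mu\lesssim\mu(B)$. So (9) gives, for $\sigma p<Q$ and for $\sigma p=Q$ respectively, and for small $c>0$,
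$$\int_{B\cap\Omega}|u-u(b)|^{p^*}d\mu\lesssim\Lambda^{p^*}\mu(B),\qquad\int_{B\cap\Omega}e^{c|u-u(b)|/\Lambda}\,d\mu\lesssim\mu(B).\tag{10}$$

**Local embeddings.** Take a fractional gradient of norm at most $2\|u\|_{\dot F}$, which we may assume positive. Choose $C$ so that $2\operatorname{diam}B'\le CR$ for all balls. Then
$$g=R^\sigma\sup_{2^{-k}\le CR}2^{-k(s-\sigma)}g_k$$
satisfies the first hypothesis of Lemma 5. Moreover, $\|g\|_p\lesssim R^s\|u\|_{\dot F}$. For $M^s_{p,q}$ this is immediate. For $N^s_{p,q}$, bound the $p$-th power of the supremum by the sum of $p$-th powers, and use $\sigma<s$ or $q\le p$.

Thus Lemma 5 applies to balls centred in $\Omega$, with $E=A\cap B$ and $\Lambda\approx\Theta_B$. The set $A$ can be chosen independently of the ball.

- (L2) is the first inequality in (10).
- For (L1), use $g+|u|$ in place of $g$, with $\Lambda\approx\Theta_B+\mu(B)^{-1/p}\|u\|_p$. Then also $|u(b)|\lesssim\Lambda$, and (10) applies.
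- (L3) follows from (10), because Jensen's inequality gives $\int_Ee^{|w-w_E|/2}\,d\mu\le\int_Ee^{|w-\gamma|}\,d\mu$ for every constant $\gamma$.
- For (L4), let $x,y\in A\cap B'$ and $r=\rho(x,y)>0$. Apply (9) in $B(x,2r)$ and then use (3) to get
$$|u(x)-u(y)|\lesssim\Theta_{B(x,2r)}\lesssim(r/R)^{s-Q/p}\,\Theta_B.$$
Since $A$ is dense in $\Omega$, the function $u|_A$ extends continuously to $\Omega$. The estimate persists on $B\cap\Omega$ with a larger constant.

**Global embeddings.** Now $\sigma=s$, and $\mu(B(x,R))\approx R^Q$ for $R\le1$. Apply Lemma 5 in $B(x,1)$ with $g=|u|+\sup_kg_k$ and $\Lambda\approx\|u\|_F$. Since $|u(b)|\le g(b)\lesssim\Lambda$, we obtain
$$|u|\lesssim\Lambda\,\Phi(g/\Lambda)\ \text{ almost everywhere in }\Omega,\qquad\|g\|_p\lesssim\Lambda.\tag{11}$$

- If $sp<Q$, then $|u|^{p^*}\lesssim\Lambda^{p^*-p}g^p$. This follows from (11) where $g\ge\Lambda$, and from $|u|\le g$ elsewhere. Integration gives (G1), hence (G2).
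- If $sp=Q$, then (G3) for $R\le1$ follows from (L3). For $R>1$, (11) gives $\int_{B\cap\Omega}e^{c|u|/\Lambda}\,d\mu\lesssim\mu(B)+1\lesssim\mu(B)$, and Jensen's inequality applies as before.
- If $sp>Q$, then (G4) follows from (L4) when $\rho(x,y)<1$, and from $|u|\lesssim\Lambda$ otherwise. ∎

## 5. Linearity: proof of Theorem 1(ii)

Return to the notation of §3, and choose $\sigma<s$ in Lemma 1 so that $t=Q/(Q+\sigma)<p$. For $0<\delta(x)<1$ put
$$B_x=B(x,4\delta(x)),\qquad e(x)=\frac1{\mu(B_x)}\int_{B_x\cap\Omega}|u-U(x)|\,d\mu,\qquad\nu_x(r)=e(x)\min\Big\{1,\frac r{\delta(x)}\Big\}.$$
On $A$ put $e=0$ and $\nu=0$. The function $e$ is measurable, since its numerator and denominator are lower semicontinuous by Fatou's lemma.

**Step 1: $e$ is finite and $[\nu]\lesssim[\omega]$.** Apply Lemma 5 with exponent $t$ in place of $p$, so that $t^*=1$. Take $B=B_x$, $E=A(x)$ and $g(a)=16\,\omega_a(\delta(x))$. The hypotheses hold by (8), because $\operatorname{diam}B'\le16\delta(x)$ and $\omega_a(r)/r^\sigma$ is nondecreasing.

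By (5), $|u(b)-U(x)|\le g(b)\lesssim\Lambda$. So (10) gives $e(x)\lesssim\Lambda$ for every admissible $\Lambda$, that is,
$$e(x)^t\lesssim\frac1{\mu(B_x)}\int_{A\cap B_x'}\omega_a(\delta(x))^t\,d\mu(a)<\infty.$$
In particular, $u$ is integrable on $B_x\cap\Omega$.

Extend $G_k$ by zero outside $A$. Since $\omega_a(\delta(x))\min\{1,r/\delta(x)\}\le\omega_a(r)$, we obtain
$$H_k(x):=2^{ks}\nu_x(2^{-k})\lesssim\mathcal M_tG_k(x).$$
For $Y=\ell^q(L^p)$, the maximal theorem now gives the claim. For $Y=L^p(\ell^q)$, use (2) with $\alpha=1$ to get
$$\|(H_k(x))\|_{\ell^q}\approx\sup_kH_k(x)\lesssim\mathcal M_t\big(\sup_kG_k\big)(x),$$
and apply the same scalar maximal theorem.

**Step 2: the operator.** Put $Tu=u$ on $A$. For $0<\delta(x)<1$ put
$$K_x(a)=\big(3\delta(x)-d(x,a)\big)_+,\qquad Tu(x)=\frac{\int_\Omega K_xu\,d\mu}{\int_\Omega K_x\,d\mu}.$$
We have $\delta(x)\mathbf 1_{A(x)}\le K_x\le3\delta(x)\mathbf 1_{B_x}$. So (8) gives $\int_\Omega K_x\,d\mu\approx\delta(x)\mu(B_x)$, and hence
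$$|Tu(x)-U(x)|\lesssim e(x)=\nu_x(1).\tag{12}$$

Let $x,y\in V$ and $r=d(x,y)>0$. If $r\le\delta(x)/4$, then $|K_y-K_x|\le4r\mathbf 1_{B_x}$ and $\int_\Omega K_y\,d\mu\approx\delta(x)\mu(B_x)$. Using (12), we get
$$|Tu(y)-Tu(x)|=\frac{\big|\int_\Omega(K_y-K_x)(u-Tu(x))\,d\mu\big|}{\int_\Omega K_y\,d\mu}\lesssim\frac r{\delta(x)}\,e(x)=\nu_x(r).$$
In particular, $Tu$ is continuous on $V\setminus A$. The case $r\le\delta(y)/4$ is symmetric. In the remaining case $e(x)\le4\nu_x(r)$ and $e(y)\le4\nu_y(r)$, so (12) gives
$$|Tu(x)-Tu(y)|\lesssim|U(x)-U(y)|+\nu_x(r)+\nu_y(r).$$

Thus $C(\omega^*+\nu)$ is a modulus of $Tu$ on $V$, of size $\lesssim\|u\|_F$. Lemma 4 with $v=Tu$ gives a bounded extension. It is linear in $u$, since $\delta$ and $K_x$ depend only on $\Omega$. ∎

## 6. The converse: proof of Theorem 3

**Step 1: a common consequence.** Each hypothesis of Theorem 3 yields a finite $P>p$ such that
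$$\inf_\gamma\frac{\|u-\gamma\|_{L^P(B\cap\Omega)}}{\mu(B)^{1/P}}\lesssim\frac{R^s\|u\|_{\dot F}+\|u\|_p}{\mu(B)^{1/p}}\tag{13}$$
for all $u\in F(\Omega)$ and all balls $B$ centred in $\Omega$ of radius $R\le\min\{1,\operatorname{diam}X\}$.

- For (L1) and (L2), take $P=p^*$.
- For (L3) and (L4), take $P=2p$. In the first case use $h^P\lesssim\exp(h^\beta)$.
- For (G1)–(G4) the same choices work, since $\mu(B)\approx R^Q$ and $R^s\|u\|_F\le R^s\|u\|_{\dot F}+\|u\|_p$.
- If bounded extensions exist, fix $\sigma<\min\{s,Q/p\}$. The set $X$ trivially satisfies (D), so Theorem 2 gives (L2) on $X$. Apply it to $\tilde u$ and take $P=p^*$.

**Step 2: two disjoint balls.** Take a metric $d$ on $\Omega$ as in §2, with $\kappa^{-1}\rho^\alpha\le d\le\kappa\rho^\alpha$ for some $\kappa\ge1$. Put
$$c=(2\kappa^2)^{-1/\alpha},\qquad\ell=\frac{(\lambda c)^\alpha}{4\kappa}<1.$$
Since $\Omega$ has two points, there is $R_0\in(0,\min\{1,\operatorname{diam}X\}]$ such that no ball of radius $R_0$ contains $\Omega$. By (1), it suffices to prove (D) for $B=B(x,R)$ with $x\in\Omega$ and $R\le R_0$.

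Uniform perfectness gives $y\in\Omega$ with $\lambda cR\le\rho(x,y)<cR$. By the choice of $c$ and $\ell$, the open $d$-balls in $\Omega$ of radius $2\ell R^\alpha$ about $x$ and $y$ are disjoint and lie in $B$. Let $z$ be the centre of the one of smaller measure, and call the other ball $W$. For $0\le t\le\ell$ put
$$D_t=\{w\in\Omega:d(z,w)<(\ell+t)R^\alpha\},\qquad f(t)=\frac{\mu(D_t)}{\mu(B)}\ge f(0)>0.$$

**Step 3: the test function.** For $0<t\le\ell$ let
$$u(w)=\min\Big\{1,\ \frac2{tR^\alpha}\big((\ell+t)R^\alpha-d(z,w)\big)_+\Big\}.$$
This function has the fractional gradient $g_k=C2^{ks}\min\{1,2^{-k\alpha}/(tR^\alpha)\}\mathbf 1_{D_t}$. By (2), in either scale,
$$R^s\|u\|_{\dot F}+\|u\|_p\lesssim t^{-s/\alpha}\mu(D_t)^{1/p}\le t^{-1}\mu(D_t)^{1/p}.$$
Also $u=1$ on $D_{t/2}$, $u=0$ on $W$, and $\mu(W)\ge\mu(D_{t/2})$. So the left side of (13) is at least $\frac12f(t/2)^{1/P}$. With $\theta=p/P<1$ we get
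$$f(t)\gtrsim t^pf(t/2)^\theta\qquad(0<t\le\ell).$$

Put $m=p/(1-\theta)$ and $I=\inf_{0<t\le\ell}t^{-m}f(t)$. Then $I$ is finite, and $I>0$ because $f(0)>0$. Since $p+m\theta=m$, the last inequality gives $t^{-m}f(t)\gtrsim I^\theta$ for every $t$. Hence $I\gtrsim I^\theta$, and so $I\gtrsim1$. Finally,
$$\frac{\mu(B\cap\Omega)}{\mu(B)}\ge f(\ell)\ge\ell^mI\gtrsim1,$$
which is (D). ∎
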